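\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{ntheorem}{Theorem}

\begin{document}

\begin{abstract}
Let $M$ and $N$ be countable structures with the strong small index property in which every singleton is algebraically closed. Paolini and Shelah proved that, if $M$ and $N$ also have locally finite algebraicity, then every isomorphism of abstract groups $Aut(M) \cong Aut(N)$ is induced by a bijection from $M$ to $N$. We give a short and elementary proof, which does not need local finiteness. The stabilizer of a point of either structure has a finite orbit on the other. Choosing a point in such an orbit gives a map in each direction, and the transitivity of algebraicity forces these maps to be mutually inverse and to induce the given isomorphism.
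\end{abstract}

\title[Reconstructing Structures with the SSIP from Finite Orbits]{Reconstructing Structures with the Strong Small Index Property from Finite Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

How much of a countable structure $M$ is determined by the abstract group $Aut(M)$? One may hope to recover the topology of the group or, more ambitiously, its action on $M$. For $\aleph_0$-categorical structures, the topology determines $M$ up to {\em bi-interpretability} and the action determines it up to {\em bi-definability}. Two general criteria for recovering the action are the following.

\begin{ntheorem}[Rubin \cite{rubin}]
Two countable $\aleph_0$-categorical structures with no algebraicity and with isomorphic automorphism groups are bi-definable, provided that one of them has a $\forall\exists$-interpretation.
\end{ntheorem}

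\begin{ntheorem}[Paolini and Shelah {\cite[Theorem 1]{PS}}]
Suppose that each of the countable structures $M$ and $N$ has the strong small index property, that its finite subsets have finite algebraic closure, and that its singletons are algebraically closed. Then every isomorphism from $Aut(M)$ onto $Aut(N)$ is conjugation by a bijection from $M$ to $N$.
\end{ntheorem}

The proof in \cite{PS} locates the point stabilizers inside the abstract group. After passing to a homogeneous expansion, it classifies the subgroups of small index and determines the normal inclusions of finite index among them. This singles out the pointwise stabilizers of finite algebraically closed sets, and the maximal proper ones are the stabilizers of points. These data are organized in an auxiliary structure, the expanded group of automorphisms. Paolini \cite[Section 2]{paolini} follows the same steps for open subgroups under weak elimination of imaginaries, and in his introduction traces the strategy back to Dixon, Neumann and Thomas \cite{DNT}, among others.

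We show that the theorem can be proved without any of these steps, and with one hypothesis fewer:

\begin{theorem}\label{main}
Let $M$ and $N$ be countable structures, each of which satisfies:
\begin{enumerate}[(1)]
\item the strong small index property;
\item $acl(\{a\}) = \{a\}$ for each of its elements $a$.
\end{enumerate}
Then for every isomorphism of abstract groups $\pi: Aut(M) \cong Aut(N)$ there is a bijection $f: M \rightarrow N$ with $\pi(\alpha) = f \alpha f^{-1}$ for all $\alpha \in Aut(M)$. In particular, $Aut(M) \cong Aut(N)$ if and only if the permutation groups $(Aut(M), M)$ and $(Aut(N), N)$ are isomorphic.
\end{theorem}

As in \cite[Corollary 2]{PS}, reconstruction up to bi-definability follows:

\begin{corollary}\label{bidef}
If $M$ and $N$ as in Theorem \ref{main} are $\aleph_0$-categorical, then every isomorphism $Aut(M) \cong Aut(N)$ is induced by a bijection witnessing that $M$ and $N$ are bi-definable. Conversely, every such bijection induces an isomorphism.
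\end{corollary}

Our only tool is the relation ``$y$ has a finite orbit under the stabilizer of $x$'', considered on $M$ and $N$ at once. It is transitive, it is equality on each of the two structures, and it leads from any point of one to some point of the other. Hence a round trip must end where it began, and this gives the theorem. The transitivity is the familiar transitivity of algebraic closure, and applying the strong small index property to the image of a point stabilizer is also the idea underlying \cite{PS}. What is different here is that we never ask which subgroup that image is. The proof of Theorem \ref{main} uses nothing beyond the definitions and the orbit-stabilizer theorem.

Among related results, Cameron \cite{cameron} used the strong small index property to distinguish the automorphism group of the random graph from those of other homogeneous graphs and digraphs. Nies and Paolini \cite{NP} and Feller and Pinsker \cite{FP} study the passage from topological isomorphisms to bijections for $\aleph_0$-categorical structures with no algebraicity. Neither of these two assumptions is made in Theorem \ref{main}.

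\section{Finite Orbits of Point Stabilizers}

This section introduces the relation just described and checks its properties.

\smallskip

Structures are non-empty. For a group $G$ acting on a set, $G_{(A)}$ and $G_{\{A\}}$ are the pointwise and the setwise stabilizer of a subset $A$, and $G_{(x)}$ is the stabilizer of a point $x$. The following notions are those of \cite{PS}.

\begin{definition}
Let $M$ and $N$ be countable structures.
\begin{enumerate}[(1)]
\item For $A \subseteq M$, the {\em algebraic closure} $acl(A)$ is the union of the finite orbits of $Aut(M)_{(A)}$ on $M$.
\item $M$ has the {\em strong small index property} if for each $H \leq Aut(M)$ of index less than $2^{\aleph_0}$ there is a finite $A \subseteq M$ with $Aut(M)_{(A)} \leq H \leq Aut(M)_{\{A\}}$.
\item $(Aut(M), M)$ and $(Aut(N), N)$ are {\em isomorphic as permutation groups} if $f Aut(M) f^{-1} = Aut(N)$ for some bijection $f: M \rightarrow N$.
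\end{enumerate}
\end{definition}

\begin{hypothesis}\label{hyp}
Fix $M$, $N$ and $\pi$ as in Theorem \ref{main}, with $M$ and $N$ disjoint. Let $G = Aut(M)$ act on $M \cup N$, naturally on $M$ and through $\pi$ on $N$.
\end{hypothesis}

We call $M$ and $N$ the two {\em sides}. On each side $G$ acts faithfully as the full automorphism group, so their roles are symmetric.

\begin{notation}
For $x, y \in M \cup N$, we write $x \rightsquigarrow y$ if the orbit $G_{(x)} \cdot y$ is finite.
\end{notation}

\begin{lemma}\label{arrow}
Let $x, y, z \in M \cup N$ and $\alpha \in G$.
\begin{enumerate}[(1)]
\item If $x \rightsquigarrow y$, then $\alpha \cdot x \rightsquigarrow \alpha \cdot y$.
\item If $x \rightsquigarrow y \rightsquigarrow z$ and $x, z$ lie on the same side, then $x = z$.
\item There is a point $w$ on the side not containing $x$ such that $x \rightsquigarrow w$.
\end{enumerate}
\end{lemma}

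\begin{proof}
(1) This holds because $G_{(\alpha \cdot x)} = \alpha G_{(x)} \alpha^{-1}$.

\smallskip

(2) As $G_{(x)} \cdot y$ is finite, $G_{(x)}$ is covered by finitely many cosets $\alpha_i G_{(y)}$. So $G_{(x)} \cdot z$ is covered by the finitely many finite sets $\alpha_i G_{(y)} \cdot z$. Thus $z \in acl(\{x\}) = \{x\}$.

\smallskip

(3) Say $x \in M$. Since $M$ is countable, $G_{(x)}$ has countable index in $G$, and so the strong small index property of $N$ gives a finite $B \subseteq N$ with
$$G_{(B)} \leq G_{(x)} \leq G_{\{B\}}.$$
If $B \neq \emptyset$, any $w \in B$ will do. If $B = \emptyset$, then $G$ fixes $x$, so $x \in acl(\{a\}) = \{a\}$ for all $a \in M$. In that case $M = \{x\}$, the group $G$ is trivial, and any $w \in N$ will do.
\end{proof}

\section{Reconstruction and Bi-Definability}

We now deduce Theorem \ref{main} and its corollary.

\begin{proof}[Proof of Theorem \ref{main}]
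We work under Hypothesis \ref{hyp}. By Lemma \ref{arrow}(3), choose maps $f: M \rightarrow N$ and $g: N \rightarrow M$ such that $a \rightsquigarrow f(a)$ and $b \rightsquigarrow g(b)$ for all $a \in M$ and $b \in N$. For $\alpha \in G$ and $b \in N$, Lemma \ref{arrow}(1) and the choice of the maps give
$$\alpha \cdot b \; \rightsquigarrow \; \alpha \cdot g(b) \; \rightsquigarrow \; f(\alpha \cdot g(b)).$$
Both ends lie in $N$, so they are equal by Lemma \ref{arrow}(2). That is,
\begin{equation}\tag{$\star$}\label{star}
\pi(\alpha) = f \alpha g \quad \text{for all } \alpha \in G.
\end{equation}
Taking $\alpha = id_M$ gives $fg = id_N$, and by symmetry $gf = id_M$. Hence $f$ is a bijection with inverse $g$, and (\ref{star}) reads $\pi(\alpha) = f \alpha f^{-1}$.

The last assertion of the theorem follows, since isomorphic permutation groups are in particular isomorphic as abstract groups.
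\end{proof}

\begin{remark}
Apart from hypothesis (2), the proof used only the following consequence of the strong small index property: every proper subgroup of countable index has a finite orbit. So Theorem \ref{main} remains true with this condition in place of hypothesis (1).
\end{remark}

\begin{definition}
A bijection $f: M \rightarrow N$ {\em witnesses that $M$ and $N$ are bi-definable} if, for every $n$, it carries the family of $\emptyset$-definable subsets of $M^n$ onto the family of $\emptyset$-definable subsets of $N^n$.
\end{definition}

\begin{fact}[Engeler, Ryll-Nardzewski, Svenonius; see {\cite[Section 7.3]{hodges}}]\label{RN}
If $M$ is countable and $\aleph_0$-categorical, then a subset of $M^n$ is $\emptyset$-definable if and only if it is $Aut(M)$-invariant.
\end{fact}

\begin{proof}[Proof of Corollary \ref{bidef}]
The bijection given by Theorem \ref{main} conjugates $Aut(M)$ onto $Aut(N)$. It therefore matches the invariant relations of the two groups, which by Fact \ref{RN} are the $\emptyset$-definable relations. Conversely, the automorphisms of a structure are exactly the permutations preserving each $\emptyset$-definable relation, so a bijection witnessing bi-definability conjugates $Aut(M)$ onto $Aut(N)$.
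\end{proof}

\begin{thebibliography}{9}

\bibitem{cameron}
Peter J. Cameron.
\newblock {\em The Random Graph Has the Strong Small Index Property}.
\newblock Discrete Math. {\bf 291} (2005), 41--43.

\bibitem{DNT}
John D. Dixon, Peter M. Neumann and Simon Thomas.
\newblock {\em Subgroups of Small Index in Infinite Symmetric Groups}.
\newblock Bull. London Math. Soc. {\bf 18} (1986), 580--586.

\bibitem{FP}
Roman Feller and Michael Pinsker.
\newblock {\em Decidability of Interpretability}.
\newblock arXiv:2602.02302.

\bibitem{hodges}
Wilfrid Hodges.
\newblock {\em Model Theory}.
\newblock Cambridge University Press, 1993.

\bibitem{NP}
Andr\'e Nies and Gianluca Paolini.
\newblock {\em Oligomorphic Groups, Their Automorphism Groups, and the Complexity of Their Isomorphism}.
\newblock arXiv:2410.02248.

\bibitem{paolini}
Gianluca Paolini.
\newblock {\em The Isomorphism Problem for Oligomorphic Groups with Weak Elimination of Imaginaries}.
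\newblock arXiv:2404.04529.

\bibitem{PS}
Gianluca Paolini and Saharon Shelah.
\newblock {\em Reconstructing Structures with the Strong Small Index Property up to Bi-Definability}.
\newblock Fund. Math. {\bf 247} (2019), 25--35; arXiv:1703.10498.

\bibitem{rubin}
Matatyahu Rubin.
\newblock {\em On the Reconstruction of $\aleph_0$-Categorical Structures from Their Automorphism Groups}.
\newblock Proc. London Math. Soc. (3) {\bf 69} (1994), 225--249.

\end{thebibliography}

\end{document}
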